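\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Short Proof of Regularity Criteria Without Pressure]{A Short Proof of Interior Regularity Criteria Without Pressure for the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li, Wang and Zhou \cite{LWZ}: a suitable weak solution of the 3D Navier-Stokes equations is regular at the origin once its velocity is small in $L^p_tL^q_x(Q_1)$, where $\frac2p+\frac3q<2$ and $2\le p\le\infty$. We subtract from the solution its convolution with a radial kernel, which cancels the harmonic part of the pressure by the mean value property. A single energy estimate then gives both a Caccioppoli inequality and the decay of the scaled Dirichlet integral, for all exponents at once.
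\end{abstract}

\maketitle

\section{Introduction}

We study the velocity $u$ and the pressure $\pi$ of a viscous incompressible fluid in three dimensions, governed by
\begin{equation}\label{NSE}
\left\{\begin{array}{l}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\\
\dv u=0.
\end{array}\right.
\end{equation}
For $z_0=(x_0,t_0)$ let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$; the centre is omitted when it is the origin. We call $u$ \emph{regular} at $(0,0)$ if $u\in L^\infty(Q_r)$ for some $r>0$.

Global weak solutions go back to Leray \cite{Leray} and Hopf \cite{Hopf}. Their partial regularity was developed by Scheffer \cite{Scheffer} and by Caffarelli, Kohn and Nirenberg \cite{CKN}, in a class that we use in the form given by Lin \cite{Lin}.

\begin{Definition}\label{sws}
A pair $(u,\pi)$ is a suitable weak solution in a cylinder $Q$ if

(i) $u\in L^\infty L^2(Q)$, $\nabla u\in L^2(Q)$ and $\pi\in L^{\frac32}(Q)$;

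(ii) \eqref{NSE} holds in $\mathcal D'(Q)$;

(iii) the following local energy inequality holds in $\mathcal D'(Q)$:
\begin{equation}\label{LEI}
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\dv\big(|u|^2u+2\pi u\big)\le0.
\end{equation}
\end{Definition}

The only fact about \eqref{NSE} that we use without proof is the classical criterion of \cite[Proposition 2]{CKN}. For the version with backward cylinders see \cite{LS} and \cite[Theorem 1.1(ii)]{GKT}.

\begin{Theorem}[Caffarelli-Kohn-Nirenberg]\label{thm:CKN}
There is an absolute constant $\varepsilon_*>0$ such that a suitable weak solution in $Q_1$ is regular at $(0,0)$ whenever
\[
\limsup_{r\to0^+}\ r^{-1}\int_{Q_r}|\nabla u|^2\,dxdt\le\varepsilon_*.
\]
\end{Theorem}

This hypothesis concerns all small scales. The first criteria at a single scale asked for a small pressure as well as a small velocity; see \cite{CKN,Lin,LS} and the refinements of Guevara-Phuc \cite{GP} and He-Wang-Zhou \cite{HWZ}. Wolf \cite{Wolf} removed the pressure by means of a projection built from the steady Stokes system, and showed that smallness of $u$ in $L^3(Q_1)$ is enough. His method was extended to $L^\infty L^q$ with $q>\frac32$ by Chae-Wolf \cite{CW}, to $L^{\frac{20}7}$ by Jiu-Wang-Zhou \cite{JWZ}, and to $L^q$ with $q>\frac52$ by Wang-Wu-Zhou \cite{WWZ}. Using a localized Leray projection related to \cite{CLM} and a compactness argument, Kwon \cite{Kwon} reached $L^pL^q$ with
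\[
\frac2p+\frac3q<2,\qquad p,q>2.
\]
Albritton-Barker-Prange \cite{ABP} found a concise proof by weak-strong uniqueness, which needs smallness in $L^4(Q_1)$ and smoothness before the final time. Finally, Li-Wang-Zhou \cite{LWZ} included the cases $p=2$ and $q\le2$. Their proof rests on Wolf's projection, treats large and small $p$ separately, and for $p<3$ iterates the energy together with a part of the pressure.

\emph{Can the whole range be reached by one elementary estimate?} We show that it can, and obtain in this way a new proof of the main theorem of \cite{LWZ}.

\begin{Theorem}\label{onescale}
Let $2\le p\le\infty$ and $1\le q\le\infty$ satisfy $\frac2p+\frac3q<2$. There is $\varepsilon_0=\varepsilon_0(p,q)>0$ such that every suitable weak solution $(u,\pi)$ in $Q_1$ with
\[
\|u\|_{L^pL^q(Q_1)}\le\varepsilon_0
\]
is regular at $(0,0)$.
\end{Theorem}

\begin{Remark}
The simplification comes from working with
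\[
v=u-\eta*u,\qquad \Pi=\pi-\eta*\pi,
\]
where $\eta$ is a fixed radial mollifier. Harmonic functions are unchanged by $\eta\,*$, so $\Pi$ is a quadratic expression in $u$. Convolution also commutes with $\partial_t-\Delta$, so the viscous term creates no pressure or force, as it does under the projections mentioned above. Thus $v$ solves the heat equation up to quadratic terms, and its energy inequality gives the estimate \eqref{key}, which involves only $u$. The rest is interpolation and a recursion for two numbers. We need no Stokes theory, no compactness, no decay estimate for the pressure and no division into cases. Nor do we appeal to an earlier criterion in terms of the velocity, as the last step of \cite{LWZ} does.
\end{Remark}

\begin{Remark}
Several ingredients are borrowed. Correcting $u$ by a spatially smooth field in the local energy inequality is Wolf's idea \cite{Wolf}. Constantin \cite{Constantin} expressed the pressure minus its radial average locally in terms of the velocity, and Vasseur \cite{Vasseur} subtracted a mollified velocity along a trajectory by Galilean invariance. That each nonlinear term retains a factor $v$, which can be absorbed, was observed in \cite{JWZ}. The exponents \eqref{ab} appear in \cite{GP}, and the interpolation and absorption in Section \ref{sec:cacc} follow the scheme of \cite{HWZ}. The heat kernel test function comes from \cite{Scheffer,CKN}. Proving a Caccioppoli inequality first and iterating afterwards is also the plan of \cite{LWZ}. What we have not found elsewhere is the use of $u-\eta*u$ in this problem, and the reduction of the whole proof to \eqref{key}.
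\end{Remark}

\begin{Remark}
In \cite{LWZ} the integrability in (i) is local in space, and the $L^\infty L^2$ bound is stated locally in time. This changes nothing, because we only use the solution in $Q_{\frac34}$, where (i) holds in that setting too. Indeed, test \eqref{LEI} with $\zeta^8$, where $\zeta$ is a cut-off equal to $1$ on $Q_{\frac34}$, and note that $\int|u|^3\zeta^6dx\le\|\zeta^4u\|_{L^2}^{3/2}\|u\|^{3/2}_{L^6(\operatorname{supp}\zeta)}$. For $\tau<0$ the finite number $S=\esssup_{t<\tau}\|\zeta^4u(t)\|_{L^2}^2$ then obeys $S\le M(1+S^{3/4})$ with $M$ independent of $\tau$.
\end{Remark}

Section \ref{sec:pre} sets up the decomposition and proves \eqref{key}. We deduce the Caccioppoli inequality in Section \ref{sec:cacc} and Theorem \ref{onescale} in Section \ref{sec:proof}.

In $L^pL^q$ the first exponent refers to time. We write $(u)_{B_r}(t)$ for the mean of $u(\cdot,t)$ over $B_r$, and sum over repeated indices. Constants $C$ depend at most on the Lebesgue exponents, while $C_\theta$ may also depend on $\theta$. If $(u,\pi)$ is suitable in $Q_r(z_0)$, then
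\begin{equation}\label{scaling}
r\,u(x_0+rx,t_0+r^2t),\qquad r^2\pi(x_0+rx,t_0+r^2t)
\end{equation}
is suitable in $Q_1$.

\section{Preliminaries: three lemmas}\label{sec:pre}

In this section $(u,\pi)$ is a suitable weak solution in $Q_1$, and $a,b$ are exponents with
\begin{equation}\label{ab}
\frac2a+\frac3b=\frac74,\qquad 2\le a\le4,\qquad\text{so that}\quad \frac{12}5\le b\le4.
\end{equation}

\subsection{Radial averaging of the pressure}
Fix a radial function $0\le\eta\in C_c^\infty(B_{\frac14})$ with $\int\eta=1$. Put $\tilde u=u-(u)_{B_1}$ in $Q_1$. With convolution in $x$ only, define in $Q_{\frac34}$
\[
h=\eta*u,\qquad v=u-h,\qquad\Pi=\pi-\eta*\pi,\qquad g=\eta*(u\cdot\nabla u)-u\cdot\nabla h.
\]
Both $h$ and $v$ are divergence free. Since $v=\tilde u-\eta*\tilde u$ and $\nabla h=\nabla\eta*\tilde u$, we have for a.e.\ $t$ and all $s\ge1$
\begin{equation}\label{vh}
\|v\|_{L^s(B_{3/4})}\le2\|\tilde u\|_{L^s(B_1)},\qquad
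\|\nabla h\|_{L^\infty(B_{3/4})}\le C\|\tilde u\|_{L^1(B_1)}.
\end{equation}

\begin{Lemma}\label{lem:F}
The function $F=|u||v|+|\Pi|+|g|$ satisfies
\[
\|F\|_{L^{a/2}L^{b/2}(Q_{3/4})}\le C\|u\|_{L^aL^b(Q_1)}\|\tilde u\|_{L^aL^b(Q_1)}.
\]
\end{Lemma}

\begin{proof}
Let $U_{ij}=\tilde u_iu_j$ in $B_1$ and $U_{ij}=0$ outside $B_1$. For a.e.\ $t$ we have $u\cdot\nabla u_i=\partial_jU_{ij}$ and $-\Delta\pi=\partial_i\partial_jU_{ij}$ in $B_1$. Set $P=(-\Delta)^{-1}\partial_i\partial_jU_{ij}$ on $\mathbb R^3$. Then $\pi-P$ is harmonic in $B_1$. As $\eta$ is radial, the mean value property gives $\eta*(\pi-P)=\pi-P$ in $B_{\frac34}$, that is,
\[
\Pi=P-\eta*P\quad\text{in }B_{\frac34}.
\]
Since $1<\frac b2<\infty$, the Calder\'on-Zygmund inequality yields $\|\Pi\|_{L^{b/2}(B_{3/4})}\le C\|U\|_{L^{b/2}}$. Moreover $g_i=\partial_j\eta*U_{ij}-u\cdot\nabla h_i$, so $|g|\le C\|U\|_{L^1}+C|u|\,\|\tilde u\|_{L^1(B_1)}$. By \eqref{vh} and H\"older's inequality,
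\[
\|F\|_{L^{b/2}(B_{3/4})}\le C\|u\|_{L^b(B_1)}\|\tilde u\|_{L^b(B_1)}.
\]
It remains to apply H\"older's inequality in time.
\end{proof}

\subsection{The local energy inequality for $v$}

\begin{Lemma}\label{lem:LEI}
Let $\varphi\ge0$ be smooth on $\overline{Q_{3/4}}$ and vanish near the bottom and the side of $Q_{\frac34}$. For a.e.\ $t$, with double integrals taken over $B_{\frac34}\times(-\frac9{16},t)$,
\begin{equation}\label{LEIv}
\begin{split}
\int_{B_{3/4}}|v|^2\varphi\,(x,t)\,dx+2\iint|\nabla v|^2\varphi
&\le\iint|v|^2(\partial_t+\Delta)\varphi\\
&\quad+\iint\Big[\big(|v|^2u+2\Pi v\big)\cdot\nabla\varphi+2\varphi\,g\cdot v\Big].
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
Write $Lf=\partial_tf-\Delta f+\partial_j(u_jf)$ and $\bar\pi=\eta*\pi$. The system \eqref{NSE} and its convolution with $\eta$ read
\[
Lu+\nabla\pi=0,\qquad Lh+\nabla\bar\pi=-g.
\]
The product rule gives, in $\mathcal D'(Q_{\frac34})$,
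\begin{align}
L(u\cdot h)+2\nabla u:\nabla h+\dv(\pi h+\bar\pi u)&=-g\cdot u,\label{uh}\\
L|h|^2+2|\nabla h|^2+2\dv(\bar\pi h)&=-2g\cdot h.\label{hh}
\end{align}
To justify it, note that $\partial_th=\Delta\eta*u-\partial_j\eta*(u_ju)-\nabla\eta*\pi$, so $h$ is of class $W^{1,\frac32}$ in time with values in $C^2(\overline{B_{3/4}})$. The product rule is valid when $h$ is replaced by its mollification in time, and it passes to the limit because $u\in L^\infty L^2$ and $\nabla u,\,|u|^2,\,\pi\in L^{\frac32}$.

Now add \eqref{hh} to \eqref{LEI} and subtract twice \eqref{uh}. Since $\pi u-\pi h-\bar\pi u+\bar\pi h=\Pi v$, the result is
\[
L|v|^2+2|\nabla v|^2+2\dv(\Pi v)\le2g\cdot v.
\]
Testing with $\varphi$ times smooth approximations of the indicator of $(-\infty,t)$ gives \eqref{LEIv}.
\end{proof}

\subsection{The gradient estimate}

\begin{Lemma}\label{lem:key}
For $0<\theta\le\frac12$,
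\begin{equation}\label{key}
\|\nabla u\|_{L^2(Q_\theta)}\le C\theta^{\frac32}\|\tilde u\|_{L^2(Q_1)}+C_\theta\|u\|_{L^aL^b(Q_1)}\|\tilde u\|_{L^aL^b(Q_1)}.
\end{equation}
\end{Lemma}

\begin{proof}
Norms without a domain are taken over $Q_{\frac34}$. Fix a smooth $\zeta\ge0$ that equals $1$ on $Q_{\frac12}$ and vanishes near the bottom and the side of $Q_{\frac34}$. Let
\[
\Gamma(x,t)=(\theta^2-t)^{-\frac32}\exp\Big(-\frac{|x|^2}{4(\theta^2-t)}\Big),\qquad\phi=\zeta\,\Gamma^{\frac12}.
\]
We have $(\partial_t+\Delta)\Gamma=0$, and $\Gamma+|\nabla\Gamma|\le C$ on $Q_1\setminus Q_{\frac12}$ uniformly in $\theta$. Consequently
\begin{equation}\label{phi}
|(\partial_t+\Delta)\phi^2|\le C,\qquad\phi+|\nabla\phi|\le C_\theta,\qquad\text{and}\quad\phi\ge C^{-1}\theta^{-\frac32}\ \text{ on }Q_\theta.
\end{equation}
The quantity $E=\|\phi v\|_{L^\infty L^2}+\|\phi\nabla v\|_{L^2}$ is finite, and \eqref{LEIv} with $\varphi=\phi^2$ gives
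\[
E^2\le C\|v\|_{L^2}^2+C_\theta\int_{Q_{3/4}}|\phi v|\,F\,dxdt.
\]
Let $a_*,b_*$ be the conjugate exponents of $\frac a2,\frac b2$. By \eqref{ab}, $2\le a_*\le\infty$ and $\frac2{a_*}+\frac3{b_*}=\frac32$. Interpolation and Sobolev's inequality therefore show that
\[
\|\phi v\|_{L^{a_*}L^{b_*}}\le\|\phi v\|_{L^\infty L^2}+\|\phi v\|_{L^2L^6}\le C_\theta\big(E+\|v\|_{L^2}\big).
\]
Hence $E^2\le C\|v\|_{L^2}^2+C_\theta(E+\|v\|_{L^2})\|F\|_{L^{a/2}L^{b/2}}$. We apply Young's inequality, placing $C_\theta$ on the factor with $F$, and obtain
\[
E\le C\|v\|_{L^2}+C_\theta\|F\|_{L^{a/2}L^{b/2}}.
\]
Finally, $u=v+h$ and the lower bound in \eqref{phi} imply
\[
\|\nabla u\|_{L^2(Q_\theta)}\le C\theta^{\frac32}\big(E+\|\nabla h\|_{L^2L^\infty}\big).
\]
Now \eqref{key} follows from \eqref{vh} and Lemma \ref{lem:F}.
\end{proof}

\section{A Caccioppoli inequality}\label{sec:cacc}

Our first use of \eqref{key} is with $\theta=\frac12$.

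\begin{Proposition}\label{cacci}
Let $p,q$ be as in Theorem \ref{onescale}. There is $\kappa=\kappa(p,q)>1$ such that every suitable weak solution in $Q_1$ with $\varepsilon=\|u\|_{L^pL^q(Q_1)}<\infty$ satisfies
\[
\|u\|_{L^2(Q_{1/2})}+\|\nabla u\|_{L^2(Q_{1/2})}\le C(\varepsilon+\varepsilon^\kappa).
\]
\end{Proposition}

\begin{proof}
Define $a,b$ by
\[
\frac1a=\frac14+\frac1{2p},\qquad\frac1b=\frac5{12}-\frac1{3p}.
\]
They satisfy \eqref{ab} because $p\ge2$. For $\frac12\le R\le\frac34$ put
\[
X(R)=\|u\|_{L^2(Q_R)}+\|\nabla u\|_{L^2(Q_R)},\qquad Y(R)=\|u\|_{L^aL^b(Q_R)}.
\]

\smallskip\noindent{\bf Step I: Estimate of $X$ by $Y$.}
Let $\frac12\le\rho<R\le\frac34$ and $\delta=R-\rho$. If $z_0\in B_\rho\times(-\rho^2,0]$, then $Q_\delta(z_0)\subset Q_R$. Rescale this cylinder to $Q_1$ by \eqref{scaling}; the new velocity has $L^aL^b$ norm at most $\delta^{-\frac34}Y(R)$. Since $a,b\ge2$, and subtracting the mean at most doubles this norm, \eqref{key} with $\theta=\frac12$ gives
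\[
\delta^{-\frac12}\|\nabla u\|_{L^2(Q_{\delta/2}(z_0))}\le C\delta^{-\frac34}Y(R)+C\delta^{-\frac32}Y(R)^2.
\]
Up to a null set, $Q_\rho$ is covered by at most $C\delta^{-5}$ such cylinders $Q_{\delta/2}(z_0)$. Summing the squares and using $\|u\|_{L^2(Q_\rho)}\le CY(R)$, we get
\begin{equation}\label{XY}
X(\rho)\le C(R-\rho)^{-4}\big(Y(R)+Y(R)^2\big).
\end{equation}

\smallskip\noindent{\bf Step II: Estimate of $Y$ by $X$.}
We can fix $\lambda\in(0,\frac12)$ with
\[
\frac{1-\lambda}p+\frac\lambda2\le\frac1a,\qquad\frac{1-\lambda}q+\frac\lambda6<\frac1b.
\]
Indeed, the first inequality holds for all $\lambda\le\frac12$ since $p\ge2$. At $\lambda=\frac12$ the second one is exactly $\frac2p+\frac3q<2$, so it persists for slightly smaller $\lambda$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{YX}
Y(R)\le C\|u\|_{L^pL^q(Q_R)}^{1-\lambda}\|u\|_{L^2L^6(Q_R)}^\lambda\le C\varepsilon^{1-\lambda}X(R)^\lambda.
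\end{equation}

\smallskip\noindent{\bf Step III: Absorption.}
Insert \eqref{YX} into \eqref{XY}. As $2\lambda<1$, Young's inequality gives
\[
X(\rho)\le\frac12X(R)+C(R-\rho)^{-N}(\varepsilon+\varepsilon^\kappa),\qquad N=\frac4{1-2\lambda},\quad\kappa=\frac{2-2\lambda}{1-2\lambda}.
\]
As in \cite[Lemma V.3.1]{Giaquinta}, we iterate this along the radii $\rho_j=\frac34-\frac14\tau^j$, where $\tau=(\frac34)^{1/N}$. After $k$ steps,
\[
X(\tfrac12)\le2^{-k}X(\tfrac34)+C(\varepsilon+\varepsilon^\kappa)\sum_{j=0}^{k-1}\Big(\frac23\Big)^j.
\]
Since $X(\frac34)<\infty$, the claim follows on letting $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{onescale}}\label{sec:proof}

Our second use of \eqref{key} is with $(a,b)=(2,4)$ and $\theta$ small. We follow the two quantities
\[
e(r)=r^{-\frac12}\|\nabla u\|_{L^2(Q_r)},\qquad m(r)=\|(u)_{B_r}\|_{L^2(-r^2,0)},
\]
which are invariant under the scaling \eqref{scaling}.

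\smallskip\noindent{\bf Step I: Passing from $r$ to $\theta r$.}
For any suitable weak solution in $Q_1$, the Poincar\'e-Sobolev inequality gives
\[
\|\tilde u\|_{L^2(Q_1)}+\|\tilde u\|_{L^2L^4(Q_1)}\le Ce(1),\qquad\|u\|_{L^2L^4(Q_1)}\le C\big(m(1)+e(1)\big).
\]
In addition, $|(u)_{B_\theta}-(u)_{B_1}|\le C_\theta\|\tilde u\|_{L^2(B_1)}$ for a.e.\ $t$. Apply these bounds and \eqref{key} to our solution rescaled from $Q_r$ to $Q_1$. For $0<r\le\frac12$ and $0<\theta\le\frac12$ we find
\begin{align}
e(\theta r)&\le\Big(C_0\theta+K\big(m(r)+e(r)\big)\Big)e(r),\label{e}\\
m(\theta r)&\le m(r)+Ke(r),\label{m}
\end{align}
where $C_0$ is absolute and $K\ge1$ depends only on $\theta$. Fix $\theta$ so that $C_0\theta\le\frac14$. This also fixes $K$.

\smallskip\noindent{\bf Step II: Iteration.}
Let $I(r)=m(r)+2Ke(r)$. If $I(r)\le\frac1{4K}$, then \eqref{e} and \eqref{m} give
\[
e(\theta r)\le\frac12e(r),\qquad I(\theta r)\le m(r)+Ke(r)+Ke(r)=I(r).
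\]
By Proposition \ref{cacci}, $I(\frac12)\le C(\varepsilon_0+\varepsilon_0^\kappa)$, and we choose $\varepsilon_0=\varepsilon_0(p,q)$ so that the right side is at most $\frac1{4K}$. With $r_k=\frac12\theta^k$, induction shows that
\[
I(r_k)\le\frac1{4K},\qquad e(r_k)\le2^{-k}e(\tfrac12)\qquad\text{for all }k\ge0.
\]
For $r_{k+1}<r\le r_k$ we have $e(r)\le\theta^{-\frac12}e(r_k)$. Therefore
\[
\lim_{r\to0^+}r^{-1}\int_{Q_r}|\nabla u|^2\,dxdt=0,
\]
and $u$ is regular at $(0,0)$ by Theorem \ref{thm:CKN}. \qed

\end{document}
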